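\documentclass[a4paper,oneside,leqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\LM}{\mathscr{L}}
\newcommand{\cnt}[1]{\mathscr{C}^{#1}}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\mcv}{\mathbf{h}_F}
\newcommand{\density}{\boldsymbol{\Theta}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\without}{\smallsetminus}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\uD}{\mathrm{D}}
\DeclareMathOperator{\spt}{spt}
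\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}

\title{An Elementary Proof of Perpendicularity and Locality\\
  for Codimension-One Varifolds\\
  with Bounded Anisotropic Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
  Let $V$ be an $n$-dimensional integral varifold in an open subset of $\R^{n+1}$ whose mean
  curvature with respect to a uniformly convex norm is bounded, and assume
  $\HM^n \restrict \spt\|V\| \ll \|V\|$. Kolasi\'nski and Santilli proved that, almost everywhere
  on the unit-density part of $V$, this mean curvature agrees with that of any
  $\cnt2$-hypersurface meeting it. We give a short proof that starts from the first variation
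  formula and uses no regularity theorem and no Lipschitz approximation. It works for every
  density and for norms of class $\cnt2$.
\end{abstract}

\paragraph*{\small MSC-classes 2020:} 53A35, 49Q20

\section{Introduction}

The Euclidean mean curvature vector of an integral varifold is almost everywhere perpendicular to
the tangent plane, by a theorem of Brakke \cite[5.8]{Bra78}. It is also local: it agrees almost
everywhere with the mean curvature of any $\cnt2$-submanifold of the same dimension on their common
part; see \cite{AM03,Sch04,Sch09,Men13}. Kolasi\'nski and Santilli \cite{KS26} extended both facts
to the unit-density part of a codimension-one varifold with bounded anisotropic mean curvature.
Here we prove their theorem by a direct argument, which gives the following stronger form.

\begin{theorem}\label{main}
  Let $\phi$ be a uniformly convex $\cnt2$-norm on $\R^{n+1}$ and let $F$ be the associated
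  integrand (cf.~\ref{mr:norm}). Suppose $\Omega \subseteq \R^{n+1}$ is open, $0 \le H < \infty$,
  and $V$ is an $n$-dimensional integral varifold in $\Omega$ satisfying
  \[
    \|\delta_F V\| \le H \|V\| \quad\text{and}\quad \HM^n \restrict \spt\|V\| \ll \|V\| \,.
  \]

  Then, for every embedded $\cnt2$-hypersurface $M \subseteq \Omega$,
  \[
    \mcv(V,a) = \mcv(M,a) \in \Nor(M,a)
    \quad\text{for $\HM^n$ almost all $a \in M \cap \spt\|V\|$} \,.
  \]
\end{theorem}

Theorem~1.1 of \cite{KS26} is the case in which $\phi$ is of class $\cnt3$, $\HM^n(M) < \infty$, and
$\density^n(\|V\|,a) = 1$. Perpendicularity at points of higher density is left open there. It
follows from \ref{main}; see~\ref{cor:perp}.

The proof in \cite{KS26} rests on two substantial theorems. One is the quadratic flatness theorem
of \cite{KS25}, which uses the theory of curvature for arbitrary closed sets. The other is Allard's
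anisotropic regularity theorem \cite{All86}, which represents $V$ as a $\cnt{1,\alpha}$ graph near
almost every point of density one. Brakke's argument is then carried out for a linear image of $V$
that depends on the point, and locality is deduced from perpendicularity. One could instead apply
difference quotients to the graph, but both theorems would still be needed. Recent regularity
results \cite{FT26,DFT26} also concern density one, and rely on an anisotropic Michael--Simon
inequality \cite{FT26,DGPR26}. Our proof of \ref{main} uses none of these results. Besides the basic
structure of rectifiable varifolds, it needs only the standard density and differentiation
theorems, the coarea formula, and Egorov's theorem.

The idea is to fix an integer $\theta$ and to study the signed measure
$\tau = \|V\| - \theta\,\HM^n \restrict M$ at the points of $M$ where $V$ has density $\theta$. At
almost every such point $\tau$ has density zero. This allows us to freeze the coefficients of the
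first variation, and the difference of the two mean curvatures then appears as a constant matrix
applied to the gradient of $\tau$; see~\ref{lem:frozen}. A left null vector of this matrix
shows that one component of the difference vanishes. The remaining components are, up to a factor,
the tangential derivatives of the mollification of $\tau$ at a small scale $s$. That mollification
is $o(s)$ at almost every point under consideration, so these derivatives vanish too;
see~\ref{lem:tangential}. We never have to count the sheets of $V$, which is why $\theta$ may be
arbitrary. The decay of height and tilt that this requires is proved in Section~\ref{sec:decay},
by comparing two balls that touch the support.

Several ingredients come from earlier work, although we prove each of them. The
inequality~\ref{lem:B} and the tilt estimate~\ref{lem:tilt} go back to Allard
\cite[8.13]{All72}, \cite[3.2, 3.3]{All86}. The barrier principle~\ref{lem:barrier} is known; see
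\cite{SW89,DDH19}. The statement of~\ref{thm:flat} is a special case of \cite[Theorem~1.1]{KS25},
whose Euclidean predecessor is due to Sch\"atzle \cite{Sch04}. Our proof of it is modelled on the
$\cnt{1,1}$ estimate for convex envelopes \cite[Chapter~3]{CC95} and on Savin's measure estimate for
contact sets \cite{Sav07}. The use of the Cauchy--Schwarz inequality in~\ref{lem:frozen} is the
device of Ambrosio and Masnou \cite{AM03}, also employed in \cite{KS26}. Finally,
\ref{lem:tangential} is an instance of the principle that a pointwise derivative vanishes almost
everywhere on a level set; compare \cite{CZ61,Men18,APR18}.

\section{Preliminaries}

\subsection*{Notation}

\begin{miniremark}\label{mr:density}
  We write $\oball ar$ and $\cball ar$ for open and closed balls, $\bullet$ for the Euclidean inner
  product of vectors and of matrices, and $|u \wedge v|^2 = |u|^2|v|^2 - (u \bullet v)^2$. The
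  constants $0 < c, C < \infty$ depend only on $n$ and $\phi$ and may change from line to line.
  The symbols $O$ and $o$ refer to $s \to 0^+$, unless another limit is indicated.

  We use the density theorem \cite[2.10.19(4)]{Fed69} in the following form. If $\sigma$ is a Radon
  measure over $\Omega$ and $A$ is a Borel set with $\sigma(A) = 0$, then
  \begin{equation}\label{eq:density}
    \sigma(\cball as) = o(s^n) \quad\text{for $\HM^n$ almost all $a \in A$} \,.
  \end{equation}
  In particular, if $K$ is a Borel subset of a $\cnt1$-hypersurface $M$, then $\HM^n$ almost every
  $a \in K$ is a \emph{density point of $K$ in $M$}, meaning
  $\HM^n(M \cap \cball as \without K) = o(s^n)$. For such $a$ and any $e \in \Tan(M,a)$ there are
  $b_j \in K$ with $j(b_j - a) \to e$ as $j \to \infty$. Indeed, otherwise $K$ would miss
  $\cball{a + e/j}{\varepsilon/j}$ for some $\varepsilon > 0$ and infinitely many $j$.
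\end{miniremark}

\begin{miniremark}\label{mr:norm}
  The norm $\phi$ is of class $\cnt2$ away from the origin, and there is $\gamma > 0$ with
  $\uD^2\phi(u)(v,v) \ge \gamma |v|^2$ whenever $|u| = 1$ and $v \perp u$. Homogeneity gives
  $\nabla\phi(u) \bullet u = \phi(u)$, $\uD^2\phi(u)(u,\cdot) = 0$, and
  \begin{equation}\label{eq:convex}
    \uD^2\phi(u)(v,v) \ge \gamma\, |u|^{-3}\, |u \wedge v|^2
    \quad\text{for $u \ne 0$ and $v \in \R^{n+1}$} \,.
  \end{equation}
  For a unit vector $\nu$ we set $F(\nu^\perp) = \phi(\nu)$ and define the linear map $B_F(\nu)$ by
  \[
    B_F(\nu) v = \phi(\nu)\, v - (\nabla\phi(\nu) \bullet v)\, \nu \,.
  \]
  Its adjoint is $B_F(\nu)^* e = \phi(\nu)\, e - (e \bullet \nu) \nabla\phi(\nu)$. Hence,
  \begin{equation}\label{eq:adjoint}
    B_F(\nu)^* \nabla\phi(\nu) = 0 \quad\text{and}\quad
    B_F(\nu)^* e = \phi(\nu)\, e \quad\text{for $e \perp \nu$} \,.
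  \end{equation}
\end{miniremark}

\begin{lemma}\label{lem:B}
  For all unit vectors $\nu$ and $\omega$ there holds
  \[
    |B_F(\nu) - B_F(\omega)| \le C |\nu \wedge \omega| \quad\text{and}\quad
    \nabla\phi(\omega) \bullet B_F(\nu)\omega \ge c\, |\nu \wedge \omega|^2 \,.
  \]
\end{lemma}

\begin{proof}
  The map $B_F$ is even and of class $\cnt1$ on the sphere, and
  $|\nu - \omega| \le \sqrt2\, |\nu \wedge \omega|$ if $\nu \bullet \omega \ge 0$. This gives the
  first inequality. For the second we may assume $\nu \ne \pm\omega$, by~\eqref{eq:adjoint}. Each
  $u$ on the segment from $\omega$ to $\nu$ satisfies $0 < |u| \le 1$ and
  $u \wedge (\nu - \omega) = \omega \wedge \nu$. Thus Taylor's formula and~\eqref{eq:convex} yield
  $\phi(\nu) - \nabla\phi(\omega) \bullet \nu \ge \frac\gamma2 |\nu \wedge \omega|^2$. The same holds
  for $-\nu$, so
  $|\nabla\phi(\omega) \bullet \nu| \le \phi(\nu) - \frac\gamma2 |\nu \wedge \omega|^2$. By symmetry
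  $|\nabla\phi(\nu) \bullet \omega| \le \phi(\omega)$. Therefore,
  \[
    \nabla\phi(\omega) \bullet B_F(\nu)\omega
    = \phi(\nu)\phi(\omega) - (\nabla\phi(\nu) \bullet \omega)(\nabla\phi(\omega) \bullet \nu)
    \ge \tfrac\gamma2\, \phi(\omega)\, |\nu \wedge \omega|^2 \,. \qedhere
  \]
\end{proof}

\subsection*{Varifolds and their mean curvature}

\begin{miniremark}\label{mr:varifold}
  From now on $V$ is as in~\ref{main}, $\mu = \|V\|$, and $\Sigma = \spt\mu$. Since $V$ is
  integral \cite[3.5]{All72} and $\HM^n \restrict \Sigma \ll \mu$, the set $\Sigma$ is countably
  $(\HM^n,n)$ rectifiable, the density $\density^n(\mu,\cdot)$ is a positive integer $\HM^n$ almost
  everywhere on $\Sigma$, and
  \[
    \mu = \density^n(\mu,\cdot)\, \HM^n \restrict \Sigma \,.
  \]
  In particular, $\HM^n \restrict \Sigma$ is a Radon measure and $\LM^{n+1}(\Sigma) = 0$.

  Let $\nu$ be a Borel unit vectorfield that is normal to the approximate tangent plane of $V$ at
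  $\mu$ almost every point. The first variation is
  $\delta_F V(g) = \int B_F(\nu) \bullet \uD g \ud\mu$. The bound on $\|\delta_F V\|$ means that
  \begin{equation}\label{eq:first}
    \int B_F(\nu) \bullet \uD g \ud\mu = -\int h \bullet g \ud\mu
    \quad\text{for $g \in \cnt1_c(\Omega,\R^{n+1})$} \,,
  \end{equation}
  where $h$ is a Borel vectorfield with $|h| \le H$. As in \cite{KS26}, we normalise the mean
  $F$-curvature by $h = \phi(\nu)\,\mcv(V,\cdot)$. For a function $\psi$ and a vectorfield $X$ we
  have
  \[
    B_F(\nu) \bullet \uD(\psi X) = X \bullet B_F(\nu)\nabla\psi + \psi\, B_F(\nu) \bullet \uD X \,.
  \]
\end{miniremark}

\begin{miniremark}\label{mr:smooth}
  We recall the formula for the mean $F$-curvature of a relatively closed $\cnt2$-hypersurface
  $M \subseteq \Omega$ with continuous unit normal $\nu$; cf.~\cite[Proposition~2.1]{DDH19}. Set
  $\eta = \nabla\phi \circ \nu$, and let $S$ be the derivative of $\nu$ along $M$, extended by zero
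  on $\Nor(M,\cdot)$. The map $S$ is self-adjoint. For $e \in \R^{n+1}$ the $\cnt1$ vectorfield
  $Y = B_F(\nu)^* e = \phi(\nu)\, e - (e \bullet \nu)\, \eta$ is tangent to $M$, and
  \[
    \Div_M Y = e \bullet S\eta - \eta \bullet Se - (e \bullet \nu) \Div_M \eta
    = -(e \bullet \nu) \Div_M \eta \,.
  \]
  The divergence theorem, applied to $\psi Y$ with $\psi \in \cnt1_c(\Omega)$, gives
  \begin{equation}\label{eq:firstM}
    \int_M B_F(\nu) \nabla\psi \ud\HM^n = -\int_M \psi\, h_M \ud\HM^n \,,
    \quad\text{where } h_M = -(\Div_M \eta)\, \nu \,.
  \end{equation}
  Thus $h_M = \phi(\nu)\,\mcv(M,\cdot)$, and this vectorfield is continuous and normal to $M$.
\end{miniremark}

\section{Decay of height and tilt}\label{sec:decay}

In this section we show that two opposite balls touch $\Sigma$ at almost every point, and we deduce
the decay of the tilt. A reader who grants \cite[Theorem~1.1]{KS25} may go directly
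to~\ref{lem:tilt}.

\begin{lemma}[Barrier principle]\label{lem:barrier}
  Suppose $a \in \Sigma$, $f$ is smooth near $a$, $\nabla f(a) \ne 0$, and $f|\Sigma$ has a local
  maximum at $a$.

  Then $\trace\bigl(\uD^2\phi(\nabla f(a))\, \uD^2 f(a)\bigr) \le CH$, where the Hessians are
  regarded as matrices.
\end{lemma}

\begin{proof}
  Replace $f$ by $f - f(a) - |\cdot - a|^4$. Then there is a closed ball $U \subseteq \Omega$
  centred at $a$ such that $\nabla f \ne 0$ on $U$ and $f < 0 = f(a)$ on
  $\Sigma \cap U \without \{a\}$. For $\varepsilon > 0$ define on $U$
  \[
    \omega = \nabla f / |\nabla f| \,, \quad
    X = \nabla\phi(\omega) = \nabla\phi(\nabla f) \,, \quad
    t = |\nu \wedge \omega| \,, \quad
    p = \max\{f + \varepsilon, 0\} \,.
  \]
  The image of $\uD X$ is orthogonal to $\omega$, so
  $B_F(\omega) \bullet \uD X = \phi(\omega) \Div X$. By~\ref{lem:B}, at points of $\Sigma \cap U$,
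  \begin{align*}
    B_F(\nu) \bullet \uD(p^2 X)
    &\ge 2c\, |\nabla f|\, p\, t^2 - C |\uD X|\, p^2 t + p^2 \phi(\omega) \Div X \\
    &\ge p^2 \bigl( \phi(\omega) \Div X - \Delta\, \varepsilon \bigr) \,,
  \end{align*}
  with $\Delta$ independent of $\varepsilon$. Here we minimised over $t$ and used
  $p \le \varepsilon$. The compact sets $\Sigma \cap U \cap \{f \ge -\varepsilon\}$ shrink to $a$ as
  $\varepsilon \to 0^+$. For small $\varepsilon$ we may therefore test~\eqref{eq:first} with $p^2 X$
  times a cut-off function that is supported in $U$ and equals $1$ near this compact set. We get
  \[
    \int_U p^2 \bigl( \phi(\omega) \Div X - H|X| - \Delta\, \varepsilon \bigr) \ud\mu \le 0 \,.
  \]
  Divide by $\int_U p^2 \ud\mu > 0$ and let $\varepsilon \to 0^+$. This gives $\Div X(a) \le CH$,
  which is the assertion.
\end{proof}

\begin{lemma}[Two touching balls]\label{lem:balls}
  There is $\Gamma < \infty$, depending only on $n$ and $\phi$, with the following property. Suppose
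  \begin{gather*}
    r > 0 \,, \quad rH \le 1 \,, \quad z_0, z_1 \in \Sigma \,, \quad
    \cball{z_0}{r} \subseteq \Omega \,, \\
    |y_i - z_i| = \dist(y_i,\Sigma) = r \quad\text{for $i = 0,1$} \,,
    \quad\text{and}\quad |y_0 - y_1| \le r \,.
  \end{gather*}

  Then $|y_0 - y_1| \le \Gamma |z_0 - z_1|$.
\end{lemma}

\begin{proof}
  We may assume $y_0 \ne y_1$. After a dilation and a translation we have $r = 1$, $H \le 1$,
  $y_0 = -\lambda e$, and $y_1 = \lambda e$, with $|e| = 1$ and $0 < \lambda \le \frac12$. Since
  $|z \pm \lambda e| \ge 1$ on $\Sigma$,
  \begin{equation}\label{eq:wedge}
    q(z) := 1 - \lambda^2 - |z|^2 \le -2\lambda\, |z \bullet e| \quad\text{for $z \in \Sigma$} \,.
  \end{equation}
  Moreover, $q(z_0) = 2\lambda\, z_0 \bullet e$ and $q(z_1) = -2\lambda\, z_1 \bullet e$. Hence
  $z_0 \bullet e \le 0 \le z_1 \bullet e$, and so $-d \le z_0 \bullet e \le 0$, where
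  $d = |z_0 - z_1|$.

  Let $\Lambda \ge 10$ and $R = \lambda/\Lambda$, and suppose $2\lambda d < R^2$. Then
  $d < R \le \frac1{20}$. Define
  \[
    f(z) = q(z) + \Lambda (z \bullet e)^2 - |z - z_0|^2 \,.
  \]
  On $\cball{z_0}{R}$ we have $\Lambda |z \bullet e| \le 2\Lambda R = 2\lambda$.
  Thus~\eqref{eq:wedge} gives $f(z) \le -|z - z_0|^2$ for $z \in \Sigma \cap \cball{z_0}{R}$. On the
  other hand, $f(z_0) \ge -2\lambda d > -R^2$. The maximum of $f$ on $\Sigma \cap \cball{z_0}{R}$ is
  therefore attained at some $z \in \oball{z_0}{R}$. At this point
  \[
    v := \nabla f(z) = -2z_0 - 4(z - z_0) + 2\Lambda (z \bullet e)\, e \,, \qquad
    \uD^2 f(z) = 2\Lambda\, e \otimes e - 4\,\mathbf{1} \,.
  \]
  As $|z_0 + \lambda e| = 1$ and $|z_0 \bullet e + \lambda| \le \frac12$, we have
  $|z_0| \le \frac32$ and $|z_0 \wedge e| \ge \sqrt3/2$. It follows that
  $1 \le |v \wedge e| \le |v| \le 6$. Now~\eqref{eq:convex} and~\ref{lem:barrier} yield
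  \[
    2 \cdot 6^{-3} \gamma \Lambda \le 2\Lambda\, \uD^2\phi(v)(e,e)
    \le CH + 4 \trace \uD^2\phi(v) \le C \,.
  \]
  Fix $\Lambda$, depending only on $n$ and $\phi$, so large that this is false. Then
  $2\lambda d \ge R^2$, that is, $|y_0 - y_1| = 2\lambda \le 4\Lambda^2 d$.
\end{proof}

\begin{theorem}[Quadratic flatness]\label{thm:flat}
  Suppose $M \subseteq \Omega$ is an embedded $\cnt1$-hypersurface with continuous unit normal
  $\nu_M$.

  Then for $\HM^n$ almost all $a \in \Sigma \cap M$ there is $r > 0$ such that both balls
  $\oball{a \pm r\nu_M(a)}{r}$ are disjoint from $\Sigma$. Equivalently,
  \[
    |(z - a) \bullet \nu_M(a)| \le |z - a|^2 / (2r) \quad\text{for all $z \in \Sigma$} \,.
  \]
\end{theorem}

\begin{proof}
  The balls increase with $r$, and $\nu_M$ may be replaced by $-\nu_M$, so it suffices to treat the
  sign~$+$. Let $Z$ be the Borel set of those density points $z \in \Sigma \cap M$ of
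  $\Sigma \cap M$ in $M$ for which $\oball{z + r\nu_M(z)}{r}$ meets $\Sigma$ for every $r > 0$. We
  must show that $\HM^n(Z) = 0$. Fix $a \in Z$ and let $s$ be small; in particular
  $\cball{a}{5s} \subseteq \Omega$ and $2sH \le 1$. Set
  \[
    G = \oball{a + s\nu_M(a)}{s/2} \without \Sigma \quad\text{and}\quad
    E = \Sigma \cap \oball{a}{3s} \without Z \,.
  \]

  Each $y \in G$ satisfies $0 < \dist(y,\Sigma) < 3s/2$ and has a nearest point $z$ in $\Sigma$,
  which lies in $\oball{a}{3s}$. We claim that $z \in E$. If instead $z \in Z$, then $z$ is a density
  point of $\Sigma \cap M$ in $M$, so $y - z$ is normal to $M$ at $z$ by~\ref{mr:density}. Since $M$
  is of class $\cnt1$,
  \[
    (y - z) \bullet \nu_M(z) = (y - a) \bullet \nu_M(a) + o(s) \ge s/2 + o(s) > 0 \,,
  \]
  uniformly in $y$. Thus $y = z + r\nu_M(z)$ with $r = \dist(y,\Sigma)$. But $\oball yr$ does not
  meet $\Sigma$, contrary to $z \in Z$.

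  For $0 < r < 2s$ let $G_r = G \cap \{y : \dist(y,\Sigma) = r\}$. Suppose $E' \subseteq E$ and
  $\diam E' \le r$. The points of $G_r$ that have a nearest point in $E'$ lie in a ball of radius
  $2r$, so they can be split into at most $C$ sets of diameter at most $r$. By~\ref{lem:balls} each
  of these sets has diameter at most $\Gamma \diam E'$. Applying this to the members of arbitrarily
  fine coverings of $E$, we obtain $\HM^n(G_r) \le C\, \HM^n(E)$. The gradient of
  $\dist(\cdot,\Sigma)$ has length $1$ almost everywhere on $G$, and $\LM^{n+1}(\Sigma) = 0$. Hence
  the coarea formula \cite[3.2.11]{Fed69} gives
  \[
    c\, s^{n+1} = \LM^{n+1}(G) = \int_0^{2s} \HM^n(G_r) \ud r
    \le C s\, \HM^n\bigl( \oball{a}{3s} \cap \Sigma \without Z \bigr) \,.
  \]
  So~\eqref{eq:density}, with $\sigma = \HM^n \restrict (\Sigma \without Z)$, fails at every
  $a \in Z$. Therefore $\HM^n(Z) = 0$.
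\end{proof}

\begin{lemma}[Tilt decay]\label{lem:tilt}
  Suppose $a \in \Sigma$, $|\omega| = 1$, $\mu(\cball as) = O(s^n)$, and
  $(z - a) \bullet \omega = O(s^2)$ uniformly for $z \in \Sigma \cap \cball as$.

  Then $\int_{\cball as} |\nu \wedge \omega|^2 \ud\mu = O(s^{n+2})$.
\end{lemma}

\begin{proof}
  Choose a smooth $\zeta$ with $0 \le \zeta \le 1$, $\zeta = 1$ on $\cball as$,
  $\spt\zeta \subseteq \cball{a}{2s}$, and $|\nabla\zeta| \le 2/s$. Set
  $\ell(z) = (z - a) \bullet \omega$ and $\eta = \nabla\phi(\omega)$. Testing~\eqref{eq:first} with
  $\zeta^2 \ell\, \eta$ and using $B_F(\omega)^*\eta = 0$, we find
  \[
    \int \zeta^2\, \eta \bullet B_F(\nu)\omega \ud\mu
    = -\int 2\zeta \ell\; \eta \bullet \bigl( B_F(\nu) - B_F(\omega) \bigr) \nabla\zeta \ud\mu
    - \int \zeta^2 \ell\; h \bullet \eta \ud\mu \,.
  \]
  Let $I = \int \zeta^2 |\nu \wedge \omega|^2 \ud\mu$. By~\ref{lem:B} and the Cauchy--Schwarz
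  inequality, $cI \le O(s^{1+n/2})\, I^{1/2} + O(s^{n+2})$. Hence $I = O(s^{n+2})$.
\end{proof}

\section{Comparing the varifold with a hypersurface}

\begin{miniremark}\label{mr:setup}
  In this section $M$ is a relatively closed $\cnt2$-hypersurface in $\Omega$ with continuous unit
  normal $\nu_M$, and $\mu(\Omega) + \HM^n(M) < \infty$. The tangent planes of $V$ and $M$ agree
  $\HM^n$ almost everywhere on $\Sigma \cap M$, so we may choose the field $\nu$
  of~\ref{mr:varifold} to equal $\nu_M$ on all of $M$. Fix a positive integer $\theta$ and define
  \begin{gather*}
    m = \HM^n \restrict M \,, \quad \tau = \mu - \theta m \,, \quad
    k = \theta\, (h_M - h) \quad\text{on $M$} \,, \\
    A = \Sigma \cap M \cap \{ a : \density^n(\mu,a) = \theta \} \,.
  \end{gather*}
  The total variation measure $|\tau|$ satisfies $|\tau| \le \mu + \theta m$ and $|\tau|(A) = 0$. We
  call $a \in A$ \emph{good} if $a$ is a Lebesgue point of $h$ with respect to $\mu$ and
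  \begin{gather}
    |\tau|(\cball as) = o(s^n) \,, \label{eq:small} \\
    (z - a) \bullet \nu(a) = O(s^2)
    \quad\text{uniformly for $z \in (\Sigma \cup M) \cap \cball as$} \,. \label{eq:flat}
  \end{gather}
  Then $\HM^n$ almost every point of $A$ is good. This follows from Lebesgue's differentiation
  theorem, \eqref{eq:density}, \ref{thm:flat}, and the $\cnt2$-regularity of $M$.

  An \emph{$s$-test function at $a$} is a function $\psi \in \cnt1_c(\Omega)$ with
  $\spt\psi \subseteq \cball as$ and $|\nabla\psi| \le 1/s$. It satisfies $|\psi| \le 1$. Error terms
  below may depend on $a$, but are uniform over all $s$-test functions at $a$. We also recall that,
  for $a \in M$ and continuous $f$ with compact support,
  \begin{equation}\label{eq:blowup}
    s^{-n} \int f\bigl( (z - a)/s \bigr) \ud m(z) \to \int_{\Tan(M,a)} f \ud\HM^n \,.
  \end{equation}
\end{miniremark}

\begin{lemma}\label{lem:frozen}
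  If $a$ is good and $\psi$ is an $s$-test function at $a$, then
  \begin{equation}\label{eq:frozen}
    B_F(\nu(a)) \int \nabla\psi \ud\tau = k(a) \int \psi \ud m + o(s^n) \,.
  \end{equation}
  In particular, $k(a) \bullet \nabla\phi(\nu(a)) = 0$.
\end{lemma}

\begin{proof}
  Subtract $\theta$ times~\eqref{eq:firstM} from~\eqref{eq:first}, the latter being tested with
  constant vectors times $\psi$. This gives
  \[
    \int B_F(\nu) \nabla\psi \ud\tau
    = \theta \int \psi\, h_M \ud m - \int \psi\, h \ud\mu
    = k(a) \int \psi \ud m + o(s^n) \,.
  \]
  The second equality holds because $h_M$ is continuous, $a$ is a Lebesgue point of $h$,
  and~\eqref{eq:small} holds. By~\ref{lem:B} and the Cauchy--Schwarz inequality, replacing
  $B_F(\nu)$ by $B_F(\nu(a))$ changes the left side by at most
  \[
    C s^{-1}\, |\tau|(\cball as)^{1/2}
    \Bigl( \int_{\cball as} |\nu \wedge \nu(a)|^2 \ud(\mu + \theta m) \Bigr)^{1/2} \,.
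  \]
  The last integral is $O(s^{n+2})$, by~\ref{lem:tilt} for $\mu$ and by $\cnt2$-regularity for $m$.
  In view of~\eqref{eq:small} the change is $o(s^n)$, which proves~\eqref{eq:frozen}.

  Now multiply~\eqref{eq:frozen} by $\nabla\phi(\nu(a))$. The left side vanishes
  by~\eqref{eq:adjoint}. By~\eqref{eq:blowup} we may choose $\psi$ so that $s^{-n}\int \psi \ud m$
  has a positive limit, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:tangential}
  For $\HM^n$ almost all $a \in A$ the vector $k(a)$ is orthogonal to $\Tan(M,a)$.
\end{lemma}

\begin{proof}
  Fix a smooth even function $\rho \ge 0$ on $\R^{n+1}$ with $\rho(0) > 0$ and
  $\spt\rho \subseteq \cball 01$. Define
  \[
    u(y,s) = s^{-n} \int \rho\bigl( (z - y)/s \bigr) \ud\tau(z)
    \quad\text{for $y \in \R^{n+1}$ and $s > 0$} \,.
  \]
  In the first two steps $a$ is a good point, which we take to be the origin. We write
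  $T = \Tan(M,a)$, $\omega = \nu(a)$, $w = k(a)/\phi(\omega)$, and $x = z/s$.
  Multiplying~\eqref{eq:frozen} by a vector of $T$ and using~\eqref{eq:adjoint}, we get
  \begin{equation}\label{eq:tangent}
    s^{-n} \int e \bullet \nabla\psi \ud\tau = (w \bullet e)\, s^{-n} \int \psi \ud m + o(1) \,,
  \end{equation}
  uniformly for $e$ in a bounded subset of $T$ and $\psi$ a bounded multiple of an $s$-test function
  at $a$.

  \emph{Step 1: $u(a,s) = o(s)$.} Let $e_1, \dots, e_n$ be an orthonormal basis of $T$ and set
  $\psi_i(z) = (x \bullet e_i)\, \rho(x)$. Then
  \[
    n\rho(x) + x \bullet \nabla\rho(x)
    = s \sum_{i=1}^n e_i \bullet \nabla\psi_i(z)
    + (x \bullet \omega)\bigl( \omega \bullet \nabla\rho(x) \bigr) \,.
  \]
  The last term vanishes outside $\cball as$ and is $O(s)$ on $\Sigma \cup M$,
  by~\eqref{eq:flat}. Hence~\eqref{eq:small} and~\eqref{eq:tangent} give
  \[
    \partial_s u(a,s)
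    = -s^{-n-1} \int \bigl( n\rho(x) + x \bullet \nabla\rho(x) \bigr) \ud\tau(z)
    = -\sum_{i=1}^n (w \bullet e_i)\, s^{-n} \int \psi_i \ud m + o(1) \,.
  \]
  This tends to zero by~\eqref{eq:blowup}, because $(x \bullet e_i)\,\rho(x)$ is odd. Since
  $u(a,s) \to 0$ by~\eqref{eq:small}, integration in $s$ proves the claim.

  \emph{Step 2: if $e \in T$, $|e| = 1$, $b_j \in M$, and $j(b_j - a) \to e$, then}
  \begin{equation}\label{eq:slope}
    \lim_{j \to \infty} j \bigl( u(b_j,1/j) - u(a,1/j) \bigr)
    = -(w \bullet e) \int_T \rho \ud\HM^n \,.
  \end{equation}
  Set $s = 1/j$, $v = b_j/s$, and $\psi(z) = \int_0^1 \rho(x - tv) \ud t$. For large $j$ the function
  $\psi$ is a bounded multiple of a $3s$-test function at $a$. Since
  $\rho(x - v) - \rho(x) = -s\, v \bullet \nabla\psi(z)$, we have
  \[
    s^{-1} \bigl( u(b_j,s) - u(a,s) \bigr) = -s^{-n} \int v \bullet \nabla\psi \ud\tau \,.
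  \]
  The normal part of $v$ is $O(s)$ by~\eqref{eq:flat}, so it contributes $o(1)$
  by~\eqref{eq:small}. To the tangential part of $v$, which tends to $e$, we
  apply~\eqref{eq:tangent}. By~\eqref{eq:blowup} and the uniform continuity of $\rho$,
  \[
    s^{-n} \int \psi \ud m \to \int_0^1 \int_T \rho(x - te) \ud\HM^n(x) \ud t
    = \int_T \rho \ud\HM^n \,,
  \]
  and~\eqref{eq:slope} follows.

  \emph{Step 3: conclusion.} By Step~1 the Borel set of $y \in M$ with $j\, u(y,1/j) \to 0$ contains
  every good point. By Egorov's theorem, $\HM^n$ almost all of this set is covered by countably many
  compact sets $K \subseteq M$, on each of which the convergence is uniform. Thus almost every
  $a \in A$ is good, belongs to one such $K$, and is a density point of $K$ in $M$. Given a unit
  vector $e \in \Tan(M,a)$, choose $b_j \in K$ with $j(b_j - a) \to e$, as in~\ref{mr:density}. The
  limit in~\eqref{eq:slope} is then zero, by uniform convergence on $K$. Since
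  $\int_T \rho \ud\HM^n > 0$, we conclude that $k(a) \bullet e = 0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of~\ref{main}]
  The assertion is local, and the hypotheses persist when $V$ is restricted to an open subset of
  $\Omega$. So we may assume that $M$ is as in~\ref{mr:setup}. Fix a positive integer $\theta$.
  By~\ref{lem:frozen} and~\ref{lem:tangential}, for $\HM^n$ almost all $a \in A$ the vector $k(a)$ is
  orthogonal both to $\nabla\phi(\nu(a))$ and to $\Tan(M,a)$. Together these span $\R^{n+1}$, because
  $\nabla\phi(\nu(a)) \bullet \nu(a) = \phi(\nu(a)) > 0$. Hence $k(a) = 0$, that is,
  $h(a) = h_M(a)$. Dividing by $\phi(\nu(a))$ and recalling~\ref{mr:smooth}, we obtain
  \[
    \mcv(V,a) = \mcv(M,a) \in \Nor(M,a) \,.
  \]
  By~\ref{mr:varifold}, the sets $A$ corresponding to $\theta = 1, 2, \dots$ cover $\HM^n$ almost all
  of $\Sigma \cap M$.
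\end{proof}

The following consequence answers the question at the end of the introduction of \cite{KS26}. Its
proof is the only place where we use a result of \cite{KS25}.

\begin{corollary}\label{cor:perp}
  If $V$ is as in~\ref{main}, then $\mcv(V,a) \perp \Tan^n(\|V\|,a)$ for $\|V\|$ almost all $a$.
\end{corollary}

\begin{proof}
  By \cite[Theorem~1.1]{KS25}, if $\phi$ is a uniformly convex $\cnt2$-norm,
  $\|\delta_F V\| \le H\|V\|$, and $\HM^n \restrict \spt\|V\|$ is a Radon measure, then countably many
  $\cnt2$-hypersurfaces cover $\HM^n$ almost all of $\spt\|V\|$. These hypotheses hold
  by~\ref{mr:varifold}. Apply~\ref{main} to each of the hypersurfaces, and recall that its tangent
  planes agree with those of $V$ almost everywhere on the common part.
\end{proof}

\end{document}
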